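\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\st}{\ : \ }
\newcommand{\sm}{\setminus}
\newcommand{\sr}[1]{\wr_{#1}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Chordal complexes and componentwise linear ideals,\\ one monomial at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bigdeli and Faridi that chordal
simplicial complexes have componentwise linear Stanley-Reisner ideals,
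including its statements on $d$-collapsible complexes, $d$-representable
complexes and induced subcomplexes. The only homological tools are the Koszul
complex and the behavior of regularity in a short exact sequence. We also give
a direct proof of their comparison of $d$-chordality with $d$-collapsibility.
\end{abstract}

\section*{Introduction}

By a theorem of Fr\"oberg~\cite{Fr} from 1990, a graph is chordal exactly when
the edge ideal of its complement has a linear resolution. In 2017 Bigdeli,
Yazdan Pour and Zaare-Nahandi~\cite{BYZ} extended one direction of this
theorem to uniform clutters. Bigdeli and Faridi~\cite{BF} then defined chordal
simplicial complexes, related them to Wegner's $d$-collapsibility~\cite{We},
and proved that their Stanley-Reisner ideals are componentwise linear over
every field~\cite[Theorem~4.6]{BF}. Benedetti and Pavelka~\cite{BP} give a
recent account of this and other notions of chordality.

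The proofs we know of have two stages. The first shows that each square-free
component of the ideal has a linear resolution. This is done by comparing
nonlinear strands in~\cite{BYZ}, by Hochster's formula and simplicial homology
in~\cite{BF}, and by Betti splitting in~\cite{BiY}. The quickest version,
noted after Theorem~4.6 in~\cite{BF}, combines Hochster's formula with
Wegner's result that $d$-collapsible complexes are $d$-Leray. The second stage
quotes the criterion of Herzog and Hibi~\cite{HH} to pass from square-free
components to ordinary ones. For the other parts of the theorem, \cite{BF}
uses the preservation of $d$-collapsibility under $d$-closure, which rests on
a lemma of Tancer~\cite{T}, and Wegner's theorem that $d$-representable
complexes are $d$-collapsible.

We replace both stages by one observation (Lemma~\ref{l:step}): if $u$ is a
monomial of degree at most $d$ and $J:u$ is generated by variables, then
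adding $u$ to $J$ does not change whether the regularity is at most $d+1$.
Collapsing a free face is such a step. So is adding a largest missing monomial
of degree at most $d$, and steps of this second kind connect the square-free
component of an ideal to its ordinary component. In this way we:
\begin{itemize}
\item compare the two kinds of components directly, in place of quoting the
  Herzog--Hibi criterion (Proposition~\ref{p:three});
\item bound regularity for $d$-chordal and $d$-collapsible complexes with no
  simplicial homology, and for $d$-representable ones by cutting with a
  hyperplane (Proposition~\ref{p:reg});
\item deduce all nine parts of \cite[Theorem~4.6]{BF} without rearranging any
  sequence of collapses (Theorem~\ref{t:main}).
\end{itemize}
The combinatorial Theorems~3.4 and~3.9 of~\cite{BF} are not needed for this.
We give them a short separate proof in the last section.

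The ingredients have precedents. Adding monomials whose colon ideals are
generated by variables underlies the linear quotients of Herzog and
Takayama~\cite{HT}, and one direction of Lemma~\ref{l:step} is the inductive
step in the regularity bound of Maclagan and Smith for Stanley
filtrations~\cite[Theorem~4.1]{MS}. The idea of adding the monomial of a free
face is from~\cite[Theorem~4.4]{BF}, and Dochtermann~\cite[Theorem~3.1]{Do}
computed the corresponding colon ideal for circuits of clutters.
Proposition~\ref{p:three} is a form of known facts on
truncations~\cite{EG,HH,BiY,AFN}. The cutting argument is modeled on Helly's
proof of his intersection theorem~\cite{He}. Our contribution is the resulting
proof, in which one lemma, used in both directions, handles the collapses and
the truncations together.

\section{Basic definitions}

Throughout, $K$ is any field and $S=K[x_1,\ldots,x_n]$. A {\bf simplicial
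complex} $\Gamma$ on $[n]=\{1,\ldots,n\}$ is a family of subsets of $[n]$, its
{\bf faces}, closed under taking subsets. Its maximal faces are its {\bf
facets}. We allow the void complex $\emptyset$, and singletons need not be
faces. For $E,W\subseteq[n]$ put
$$\Gamma\sm E=\{F\in\Gamma\st E\not\subseteq F\},\qquad
  \Gamma_W=\{F\in\Gamma\st F\subseteq W\}.$$
The {\bf induced subcomplex} $\Gamma_W$ is regarded as a complex on $W$.
Differences of sets are written with a minus sign.

With $\bfx_F=\prod_{i\in F}x_i$, the {\bf Stanley-Reisner ideal} of $\Gamma$
is $\N(\Gamma)=(\bfx_F\st F\notin\Gamma)$. A monomial lies outside
$\N(\Gamma)$ exactly when its support is a face. In particular
$\N(\emptyset)=S$.

A square-free monomial ideal $I$ and an integer $j\geq0$ give three ideals:
\begin{itemize}
\item $I_{[j]}$, generated by the square-free monomials of $I$ of degree $j$;
\item $I_{\langle j\rangle}$, generated by all monomials of $I$ of degree $j$;
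\item $I_{\leq j}$, generated by the minimal monomial generators of $I$ of
  degree at most $j$.
\end{itemize}
Thus $I_{[j]}\subseteq I_{\langle j\rangle}\subseteq I_{\leq j}$, and the
outer two are square-free.

The {\bf regularity} $\reg M$ of a finitely generated graded $S$-module is the
largest $j$ with $\Tor_i^S(M,K)_{i+j}\neq0$ for some $i$, and
$\reg 0=-\infty$. So $M$ is generated in degrees at most $\reg M$. An ideal
generated in degree $j$, possibly zero, has a {\bf $j$-linear resolution} when
its regularity is at most $j$. The ideal $I$ is {\bf componentwise linear}
when this holds for every $I_{\langle j\rangle}$.

We use two textbook facts. The first comes from the Koszul complex, and the
second from the long exact sequence of $\Tor$; see
\cite[Corollary~20.19]{Ei}.
\begin{itemize}
\item[(R1)] If $P$ is generated by a possibly empty set of variables, then
  $\reg S/P=0$ and $\reg P\leq1$.
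\item[(R2)] If $0\to A\to B\to C\to0$ is an exact sequence of finitely
  generated graded modules, then
  $$\reg B\leq\max\{\reg A,\reg C\},\qquad
    \reg A\leq\max\{\reg B,\reg C+1\}.$$
\end{itemize}

\section{$d$-chordality and $d$-collapsing}

Let $d$ be a positive integer. A face is {\bf free} when exactly one facet
contains it; this includes the facets themselves.

\begin{Definition}[{\bf $d$-chordal and chordal complexes} \cite{BF}]
The {\bf $d$-closure} $\Delta_d(\Gamma)$ consists of those $F\subseteq[n]$
whose $(d+1)$-element subsets all lie in $\Gamma$. A {\bf simplicial deletion}
replaces a complex $\Sigma$ by
$${\Sigma\sr{E}}=(\Sigma\sm E)\cup\{E\},$$
where $E$ is a free face of $\Sigma$ with $|E|=d$. The complex $\Gamma$ is
{\bf $d$-chordal} when some sequence of simplicial deletions, possibly empty,
removes from $\Delta_d(\Gamma)$ all faces with more than $d$ elements. It is
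{\bf chordal} when this holds for all $d\geq1$.
\end{Definition}

This agrees with the definition by simplicial orders in~\cite{BF}, because a
deletion at a facet changes nothing and no deletion removes a set with at most
$d$ elements. If $I=\N(\Gamma)$, then $\bfx_F\in I_{[d+1]}$ exactly when $F$
contains a nonface with $d+1$ elements. Hence
\begin{equation}\label{e:closure}
I_{[d+1]}=\N(\Delta_d(\Gamma)).
\end{equation}

\begin{Definition}[{\bf $d$-collapsible and $d$-representable complexes} \cite{We}]
The complex $\Gamma$ is {\bf $d$-collapsible} when it can be turned into
$\emptyset$ by moves $\Sigma\mapsto\Sigma\sm E$, with $E$ free in $\Sigma$ and
$|E|\leq d$. It is {\bf $d$-representable} when it is the {\bf nerve}
$\{F\subseteq[n]\st C_F\neq\emptyset\}$ of convex sets
$C_1,\ldots,C_n\subseteq\R^d$. Here $C_F=\bigcap_{i\in F}C_i$ and
$C_\emptyset=\R^d$. For representability we also allow $d=0$ and empty $C_i$.
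\end{Definition}

\begin{Lemma}[\bf Induced subcomplexes]\label{l:induced}
If $\Gamma$ is $d$-chordal, so is $\Gamma_W$ for every $W\subseteq[n]$.
\end{Lemma}

\begin{proof}
We have $\Delta_d(\Gamma_W)=\Delta_d(\Gamma)_W$, so it suffices to restrict
each deletion $\Sigma\mapsto{\Sigma\sr{E}}$ to $W$. If $E\not\subseteq W$, the
deletion does not alter $\Sigma_W$. If $E\subseteq W$ and $F$ is the facet of
$\Sigma$ containing $E$, then $F\cap W$ is the only facet of $\Sigma_W$
containing $E$. The deletion then restricts to a simplicial deletion of
$\Sigma_W$.
\end{proof}

The same deletions work if $\Gamma_W$ is regarded as a complex on $[n]$, since
this only adds sets with at most $d$ elements to its $d$-closure.

\section{Applications to monomial ideals}

Fix $d\geq1$. For monomial ideals $J$ and $L$ write $J\sim L$ when
$$\reg J\leq d+1\iff\reg L\leq d+1.$$
This is an equivalence relation, and $J\sim S$ says that $\reg J\leq d+1$.

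\begin{Lemma}[\bf Adding one monomial]\label{l:step}
Let $J$ be a monomial ideal and $u$ a monomial of degree at most $d$ such that
$J:u$ is generated by a possibly empty set of variables. Then $J\sim J+(u)$.
\end{Lemma}

\begin{proof}
In the exact sequence
$$0\to J\to J+(u)\to \big(S/(J:u)\big)(-\deg u)\to0$$
the last module has regularity $\deg u\leq d$ by (R1). Now apply (R2).
\end{proof}

\begin{Lemma}[\bf Three ways to add monomials]\label{l:moves}
\leavevmode
\begin{itemize}
\item[\rm(a)] If $E$ is a free face of $\Sigma$ and $|E|\leq d$, then
  $\N(\Sigma)\sim\N(\Sigma\sm E)$.
\item[\rm(b)] If complexes $\Sigma'\subseteq\Sigma$ have the same faces with
  more than $d$ elements, then $\N(\Sigma)\sim\N(\Sigma')$.
\item[\rm(c)] If monomial ideals $J\subseteq L$ contain the same monomials of
  degree greater than $d$, then $J\sim L$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $F$ be the facet containing $E$. For $G\subseteq[n]$, the set
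$G\cup E$ is a face exactly when $G\subseteq F$. Therefore
$\N(\Sigma):\bfx_E=(x_i\st i\notin F)$. Since
$\N(\Sigma)+(\bfx_E)=\N(\Sigma\sm E)$, Lemma~\ref{l:step} applies.

(b) A largest member of $\Sigma-\Sigma'$ is a facet of $\Sigma$ with at most
$d$ elements. Remove it using (a), and repeat.

(c) Only finitely many monomials lie in $L$ but not in $J$. If $u$ is one of
largest degree, then $\deg u\leq d$ and $J:u=(x_1,\ldots,x_n)$. Add $u$ to $J$
using Lemma~\ref{l:step}, and repeat.
\end{proof}

\begin{Proposition}[\bf Comparing components]\label{p:three}
Every square-free monomial ideal $I$ satisfies
$$I_{[d+1]}\sim I_{\leq d+1}\sim I_{\langle d+1\rangle}.$$
\end{Proposition}

\begin{proof}
Let $v\in I_{\leq d+1}$ be a monomial of degree greater than $d$. It is
divisible by a generator $g$ of $I$ with $\deg g\leq d+1$, so there is a
monomial $w$ of degree $d+1$ with $g\mid w\mid v$. Hence
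$v\in I_{\langle d+1\rangle}$, and $v\in I_{[d+1]}$ if $v$ is square-free.
Lemma~\ref{l:moves}(c) now gives the second relation.
Lemma~\ref{l:moves}(b), applied to the complexes of $I_{\leq d+1}$ and
$I_{[d+1]}$, gives the first.
\end{proof}

\begin{Proposition}[\bf Regularity bounds]\label{p:reg}
Let $I=\N(\Gamma)$.
\begin{itemize}
\item[\rm(a)] If $\Gamma$ is $d$-chordal, then $\reg I_{[d+1]}\leq d+1$.
\item[\rm(b)] If $\Gamma$ is $d$-collapsible, then $\reg I\leq d+1$.
\item[\rm(c)] If $\Gamma$ is $d$-representable, then $\reg I\leq d+1$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) By Lemma~\ref{l:moves}(a) and (b), each simplicial deletion satisfies
$$\N(\Sigma)\sim\N(\Sigma\sm E)\sim\N({\Sigma\sr{E}}).$$
So \eqref{e:closure} gives $I_{[d+1]}\sim\N(\Lambda)$ for a complex $\Lambda$
whose faces all have at most $d$ elements. By Lemma~\ref{l:moves}(b),
$\N(\Lambda)\sim\N(\emptyset)=S$.

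(b) Lemma~\ref{l:moves}(a), applied to each collapse, gives
$I\sim\N(\emptyset)=S$.

(c) We use induction on the number of faces, for all $d\geq0$ at once. Let
$\Gamma$ be the nerve of $C_1,\ldots,C_n$. Choose $p_F\in C_F$ for each face
$F$, and shrink $C_i$ to the convex hull of the points $p_F$ with $i\in F$.
The nerve is unchanged, and the $C_i$ are now compact.

If $\Gamma$ has only one facet, then $I$ is generated by variables and (R1)
applies. Otherwise take distinct facets $F$ and $G$. The nonempty compact
convex sets $C_F$ and $C_G$ are disjoint, so $d\geq1$ and some hyperplane $H$
strictly separates them. Intersect all the $C_i$ with one closed half-space
bounded by $H$, with the other, and with $H$ itself, and call the resulting
nerves $\Gamma^+$, $\Gamma^-$ and $\Gamma^0$. Each is a subcomplex of $\Gamma$
that misses $F$ or $G$, and $\Gamma^0$ is $(d-1)$-representable.

Clearly $\Gamma^+\cup\Gamma^-=\Gamma$. Also $\Gamma^+\cap\Gamma^-=\Gamma^0$,
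because a convex set meeting both half-spaces meets $H$. So $\N(\Gamma^+)$ and
$\N(\Gamma^-)$ have intersection $I$ and sum $\N(\Gamma^0)$, and
$$0\to I\to\N(\Gamma^+)\oplus\N(\Gamma^-)\to\N(\Gamma^0)\to0$$
is exact. By induction the middle module has regularity at most $d+1$, and the
last at most $d$. Hence $\reg I\leq d+1$ by (R2).
\end{proof}

We can now prove \cite[Theorem~4.6]{BF}. Its nine parts are regrouped below:
our four items are, in order, its parts (a, c, d), (e, f), (g, h) and (b, i).

\begin{Theorem}[\bf Bigdeli--Faridi]\label{t:main}
Let $I=\N(\Gamma)$ be a nonzero square-free monomial ideal over any field, let
$t$ and $s$ be the least and greatest degrees of its minimal generators, and
let $d\geq1$.
\begin{itemize}
\item[\rm(a)] The ideal $I_{[d+1]}=\N(\Delta_d(\Gamma))$ has a $(d+1)$-linear
  resolution whenever $\Gamma$ is $d$-chordal, $d$-collapsible or
  $d$-representable.
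\item[\rm(b)] The ideal $I$ is componentwise linear whenever $\Gamma$ is
  chordal. It suffices that $\Gamma$ be $k$-chordal for the positive integers
  $k$ with $t-1\leq k\leq s-1$.
\item[\rm(c)] The ideal $I$ is componentwise linear whenever $t>d$ and
  $\Gamma$ is $d$-collapsible or $d$-representable.
\item[\rm(d)] For $W\subseteq[n]$, the ideal $\N(\Gamma_W)_{[d+1]}$ has a
  $(d+1)$-linear resolution whenever $\Gamma$ is $d$-chordal, and
  $\N(\Gamma_W)$ is componentwise linear whenever $\Gamma$ is chordal.
\end{itemize}
\end{Theorem}

\begin{proof}
Call $j$ \emph{good} if $I_{[j]}$, $I_{\leq j}$ and $I_{\langle j\rangle}$ all
have regularity at most $j$. If every $j$ is good, then $I$ is componentwise
linear. The values $j=0,1$ are always good, by (R1). For $j\geq2$,
Proposition~\ref{p:three} shows that it is enough to check one of the three
ideals.

(a) If $\Gamma$ is $d$-chordal, then $d+1$ is good by
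Proposition~\ref{p:reg}(a). In the other two cases $\reg I\leq d+1$, so
$I_{\leq d+1}=I$, and again $d+1$ is good.

(b) Each $j<t$ is good because $I_{\leq j}=0$. Each $j\geq2$ with
$t\leq j\leq s$ is good by Proposition~\ref{p:reg}(a). Each $j>s$ is good
because $I_{\leq j}=I_{\leq s}$ and $s$ is good.

(c) Here $\reg I\leq d+1$, so $I_{\leq j}=I$ for $j>d$, while $I_{\leq j}=0$
for $j\leq d$. Thus every $j$ is good.

(d) There is nothing to prove if $\N(\Gamma_W)=0$. Otherwise apply (a) and (b)
to $\Gamma_W$, using Lemma~\ref{l:induced}.
\end{proof}

\section{Further remarks}

\begin{Remark}
Lemma~\ref{l:step} fails for monomials of degree $d+1$. An example of Bigdeli
and Yazdan Pour~\cite[Example~1.2]{BiY} shows this for $d=2$: if
$J=(x_1x_4x_5,\,x_2x_3x_5)$ and $u=x_3x_4x_5$, then $J:u=(x_1,x_2)$, but
$\reg J=4$ and $\reg(J+(u))=3$. This is why the proof passes through ideals
that are not generated in a single degree.
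\end{Remark}

The next statement combines Theorems~3.4 and~3.9 of~\cite{BF}. It was not used
above. Splitting a collapse into smaller ones is an idea found
in~\cite{We} and~\cite[Lemma~5.1]{T}; carrying it out inside the $d$-closure
proves both theorems at once.

\begin{Theorem}[\bf Chordality and collapsibility]\label{t:comb}
For a complex $\Gamma$ and $d\geq1$, consider the conditions
\begin{itemize}
\item[\rm(i)] $\Gamma$ is $d$-collapsible;
\item[\rm(ii)] $\Gamma$ is $d$-chordal;
\item[\rm(iii)] $\Delta_d(\Gamma)$ is $d$-collapsible.
\end{itemize}
Then {\rm(i)} implies {\rm(ii)}, and {\rm(ii)} is equivalent to {\rm(iii)}.
\end{Theorem}

\begin{proof}
Put $\Delta=\Delta_d(\Gamma)$.

(i)$\Rightarrow$(ii). Let $E$ be a free face of $\Gamma$ with $|E|\leq d$, and
let $F$ be the facet containing it. Since $\Delta_d(\emptyset)$ has no face
with more than $d$ elements, it suffices to reach $\Delta_d(\Gamma\sm E)$ from
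$\Delta$ by simplicial deletions. The faces to be removed are the $H\in\Delta$
with $E\subseteq H$ and $|H|>d$. Every such $H$ lies in $F$, because each
$v\in H$ belongs to a $(d+1)$-element subset of $H$ containing $E$, and that
subset is a face of $\Gamma$.

List the $d$-element sets $G$ with $E\subseteq G\subseteq F$ as
$G_1,\ldots,G_m$, in weakly increasing order of the sum of their elements. Let
$\Sigma_k$ consist of the faces of $\Delta$ that properly contain none of
$G_1,\ldots,G_k$. Then $\Sigma_0=\Delta$, and $\Sigma_m=\Delta_d(\Gamma\sm E)$
by the previous paragraph. It remains to see that $G_k$ is free in
$\Sigma_{k-1}$, for then $\Sigma_k={\Sigma_{k-1}\sr{G_k}}$. Put
$$F_k=G_k\cup\{v\in F\st v>w\text{ for all }w\in G_k-E\}.$$
Any other listed set inside $F_k$ has a larger sum than $G_k$, so
$F_k\in\Sigma_{k-1}$. Conversely, let $G_k\subseteq H\in\Sigma_{k-1}$ and
$v\in H-G_k$. Then $v\in F$. If $v<w$ for some $w\in G_k-E$, then replacing
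$w$ by $v$ in $G_k$ gives an earlier listed set properly contained in $H$,
which is impossible. Hence $H\subseteq F_k$, and $G_k$ is free.

(ii)$\Rightarrow$(iii). Let $E_1,\ldots,E_r$ be the faces at which the
deletions are made. After omitting deletions that change nothing, these faces
are distinct. The complex $\Delta\sm E_1\sm\cdots\sm E_{k-1}$ differs from the
result of the first $k-1$ deletions only by the faces $E_1,\ldots,E_{k-1}$,
none of which contains $E_k$. So $E_k$ is free in it, and we may collapse
$E_1,\ldots,E_r$ in turn. The remaining faces have at most $d$ elements and
can be collapsed one facet at a time.

(iii)$\Rightarrow$(ii). Apply the first implication to $\Delta$, and note that
$\Delta_d(\Delta)=\Delta$.
\end{proof}

\end{document}
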